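\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\title[A short proof for exceptional collections on flag varieties]
{A short proof that flag varieties have complete exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\kk}{\mathbf k}
\newcommand{\Db}{\mathrm D^{b}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Samokhin's theorem that the derived category of a flag variety of classical type is generated by an exceptional collection. The proof uses the $\mathbb P^1$-bundles attached to the simple roots and an estimate on the lengths of weights. It does not depend on the type of the group, and it extends in a few lines to all spaces $G/P$.
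\end{abstract}

\maketitle

\section{Introduction}

The first complete exceptional collections were found by Beilinson on projective spaces \cite{Be} and by Kapranov on quadrics and flag varieties of type $\mathbf A$ \cite{Kap}. Samokhin \cite[Theorem 4.1]{Sam1} proved that such a collection exists on the flag variety $G/B$ of every semisimple group $G$ of classical type. This is the theorem that we reprove.

The proof in \cite{Sam1} goes type by type, and the difficulty lies in types $\mathbf B$ and $\mathbf D$. There $G/B$ is a tower of quadric fibrations. One applies Kapranov's theorem on quadrics and Kuznetsov's theorem on quadric fibrations \cite{Ku}, and splits the resulting Clifford algebras by computing a Brauer group. One can work with relative spinor bundles instead, as is pointed out in \cite{Sam1} (see also \cite[Section 3]{Boh}), but one still needs the derived category of a quadric.

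A uniform proof, valid for all $G/P$ and over $\mathbb Z$, was later found by Samokhin and van der Kallen \cite{SvdK}, and has been extended to twisted forms in \cite{AS}. It pairs two families of $B$-modules. It rests on the theory of excellent filtrations, including Mathieu's theorem, on a triangularity theorem in equivariant $K$-theory, and on a categorical version of Steinberg's basis theorem.

The proof in the present paper needs none of these ingredients and has no division into types. Let $D_x$, for $x$ in the Weyl group, be the Demazure functors. The main observation is Lemma \ref{lem:key}: if $D_{sx}F=0$ for every simple reflection $s$ that lengthens $x$, then $D_xF$ is a sum of shifts of a single line bundle, which depends only on $x$. We use this twice in Theorem \ref{th:main}. Together with a bound on weights it shows that our objects are exceptional, and by descending induction on $x$ it shows that they generate. The proof is contained in Sections \ref{sec:prelim}--\ref{sec:flags}. Section \ref{sec:more} treats the spaces $G/P$ and, independently, the theorem on flat families from \cite{Sam1}.

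Several ideas come from earlier work. The plan of starting from the Demazure modules attached to Steinberg's weights \cite{St} and projecting them to suitable subcategories is that of \cite{SvdK}. Mutating in the equivariant category and then forgetting the group action is a device of Kuznetsov and Polishchuk \cite{KP}. Lemma \ref{lem:braid} goes back to Demazure \cite{De}. For its derived form, and for the descent statement that it implies, see \cite{AK} and \cite[Section 3]{Sam2}, and compare \cite{CPS}. Lemma \ref{lem:delta} and the ordering of weights by length belong to the theory of Polo \cite{Po} and van der Kallen \cite{vdK}. We prove both lemmas directly. Our contribution is the use of Lemma \ref{lem:key} in place of the vanishing and generation theorems of \cite{SvdK}.

Our objects are obtained as complexes. We do not show that they are vector bundles, nor identify them with the explicit collections written down in \cite{Sam1}.

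\section*{Notation}

The ground field $\kk$ is algebraically closed of characteristic zero. We write $\Db(Y)$ for the bounded derived category of coherent sheaves on $Y$. All functors are derived, $F^\vee$ is the dual of $F$, and $\Hom^\bullet$ is the graded space of morphisms of all degrees.

The group $G$ is semisimple. We take it simply connected, which does not change $X=G/B$. Fix a maximal torus $T\subset B$, and let the roots of $B$ be the negative ones. Let $W$ be the Weyl group, $S$ the set of simple reflections and $\ell$ the length function. For $s\in S$, let $\alpha_s$ be the simple root and $\omega_s$ the fundamental weight. The weight lattice $\Lambda$ carries a $W$-invariant scalar product, with norm $|\cdot|$, and $\Lambda^-$ is the set of antidominant weights.

For $I\subset S$, let $W_I$ be the subgroup generated by $I$, with longest element $w_I$, and let $\pi_I\colon X\to G/P_I$ be the projection. We put $\pi_s=\pi_{\{s\}}$. The line bundle $\Ll_\lambda=G\times^B\kk_\lambda$ has degree $\langle\lambda,\alpha_s^\vee\rangle$ on the fibres of $\pi_s$. The elementary facts on Weyl groups used below can be found in \cite{Bou}.

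\section{Preliminaries}\label{sec:prelim}

Consider a $\kk$-linear triangulated category in which the spaces $\Hom^\bullet$ are finite-dimensional. A totally ordered family of objects $(E_i)$ is \emph{exceptional} if $\Hom^\bullet(E_i,E_i)=\kk$ and $\Hom^\bullet(E_j,E_i)=0$ for $j>i$. If the family is finite, then every object $A$ fits into a distinguished triangle
\begin{equation}\label{eq:mutation}
M\to A\to E\to M[1],
\end{equation}
where $M$ lies in the triangulated subcategory generated by the $E_i$, and $\Hom^\bullet(E_i,E)=0$ for all $i$ \cite[Theorem 3.2]{Bo}. We call $E$ the \emph{mutation} of $A$ through $(E_i)$. In particular, the collection generates the category, or is \emph{complete}, as soon as $0$ is the only object $F$ with $\Hom^\bullet(E_i,F)=0$ for all $i$.

The map $\pi_s$ is a $\mathbb P^1$-bundle, and $\Ll_{\omega_s}$ is a relative $\Oo(1)$. Hence $\pi_{s*}\pi_s^*\cong\mathrm{id}$, and by \cite[Theorem 2.6]{Or}
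\begin{equation}\label{eq:P1}
\pi_{s*}F=0\quad\Longrightarrow\quad F\otimes\Ll_{\omega_s}\text{ is a pull-back along }\pi_s .
\end{equation}

Let $\Db_G(X)$ be the bounded derived category of $G$-equivariant coherent sheaves. Its graded morphism spaces $\Hom^\bullet_G=(\Hom^\bullet)^G$ are finite-dimensional. Taking the fibre at the base point identifies $\Db_G(X)$ with the bounded derived category of finite-dimensional $B$-modules. For $F\in\Db_G(X)$, let $F_\lambda$ be the $\lambda$-weight space in the cohomology of this fibre. It is a graded vector space, and we call $\lambda$ a \emph{weight of $F$} if $F_\lambda\neq0$.

Let $\mathsf D_{\le r}\subset\Db_G(X)$ consist of the objects all of whose weights have norm at most $r$. This triangulated subcategory is closed under duals. Since $B$ is solvable, it is generated by the $\Ll_\nu$ with $|\nu|\le r$.

\begin{lemma}\label{lem:lowest}
If $\sigma\in\Lambda^-$ and $F\in\mathsf D_{\le|\sigma|}$, then $\Hom_G^\bullet(\Ll_\sigma,F)\cong F_\sigma$.
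\end{lemma}

\begin{proof}
Restriction from $B$ to $T$ gives a natural map from the left side to the right, so we may assume $F=\Ll_\nu$ with $|\nu|\le|\sigma|$. The left side is then $H^\bullet(B,\kk_{\nu-\sigma})$. It is computed by the $T$-invariant part of the standard complex $\bigwedge^\bullet\mathfrak n^*\otimes\kk_{\nu-\sigma}$, where $\mathfrak n$ is the nilradical of $\operatorname{Lie}B$. So it equals $\kk$ if $\nu=\sigma$, and otherwise it vanishes unless $\nu-\sigma$ is a nonempty sum of negative roots (cf.\ \cite[II.4.10]{Ja}). In that case $(\sigma,\nu-\sigma)\ge0$, whence $|\nu|>|\sigma|$, which is excluded.
\end{proof}

\section{Demazure functors}\label{sec:demazure}

Put $D_s=\pi_s^*\pi_{s*}$. This functor has the left adjoint $D'_sF=(D_s(F^\vee))^\vee$. Indeed, by the projection formula, $\Hom^\bullet(D'_sF,H)$ and $\Hom^\bullet(F,D_sH)$ are both the cohomology of $\pi_{s*}(F^\vee)\otimes\pi_{s*}H$. These functors act on $\Db_G(X)$ as well as on $\Db(X)$, and the next lemma holds in both categories.

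\begin{lemma}\label{lem:braid}
If $w_I=s_1\cdots s_m$ is a reduced expression, then $D_{s_1}\cdots D_{s_m}\cong\pi_I^*\pi_{I*}$.
\end{lemma}

\begin{proof}
Let $Z$ be the variety of sequences $(p_0,\dots,p_m)$ of points of $X$ with $\pi_{s_i}(p_{i-1})=\pi_{s_i}(p_i)$, and let $q_i\colon Z\to X$ be the projections. By flat base change, $D_{s_1}\cdots D_{s_m}\cong q_{0*}q_m^*$. The Bott--Samelson map $f=(q_0,q_m)\colon Z\to X\times_{G/P_I}X$ is birational by the Bruhat decomposition. Its source and target are smooth and projective, so $f_*\Oo=\Oo$. The projection formula and flat base change now give $q_{0*}q_m^*\cong\mathrm{pr}_{1*}\mathrm{pr}_2^*\cong\pi_I^*\pi_{I*}$.
\end{proof}

The case $|I|=2$ says that the $D_s$ satisfy the braid relations. Therefore the functor $D_x=D_{s_1}\cdots D_{s_m}$ does not depend, up to isomorphism, on the reduced expression $x=s_1\cdots s_m$. Let $D'_x=D'_{s_m}\cdots D'_{s_1}$ be its left adjoint. Since $D_sD_s\cong D_s$, we have
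\begin{equation}\label{eq:hecke}
D_sD_x\cong\begin{cases}D_{sx}&\text{if }\ell(sx)>\ell(x),\\ D_x&\text{if }\ell(sx)<\ell(x).\end{cases}
\end{equation}
For $x\in W$ define an antidominant weight
\[
\sigma_x=-\sum_{s\in S,\ \ell(sx)>\ell(x)}\omega_s .
\]

\begin{lemma}\label{lem:key}
Let $F\in\Db(X)$ satisfy $D_{sx}F=0$ for all $s\in S$ with $\ell(sx)>\ell(x)$. Then
\[
D_xF\cong R\otimes\Ll_{\sigma_x},\qquad\text{where }R=\Hom^\bullet(\Ll_{\sigma_x},D_xF).
\]
If $F$ is equivariant, then $R$ is a graded $G$-module and the isomorphism is equivariant.
\end{lemma}

\begin{proof}
We claim that $H=D_xF\otimes\Ll_{-\sigma_x}$ is a pull-back along every $\pi_s$. Note that $\Ll_{\omega_t}$ is such a pull-back for $t\ne s$. If $\ell(sx)<\ell(x)$, then $D_xF\cong D_sD_xF$ is a pull-back and $\omega_s$ does not occur in $-\sigma_x$. If $\ell(sx)>\ell(x)$, then $\pi_{s*}D_xF=0$ by assumption and $\omega_s$ occurs once in $-\sigma_x$, so \eqref{eq:P1} applies. This proves the claim.

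Thus all the counits $D_sH\to H$ are isomorphisms, and they are equivariant if $F$ is. Lemma \ref{lem:braid} for $I=S$ gives $H\cong D_{w_S}H\cong\mathrm R\Gamma(X,H)\otimes\Oo_X$.
\end{proof}

Next we determine what the functors do to the longest weights of an object.

\begin{lemma}\label{lem:fold}
Let $F\in\mathsf D_{\le r}$. Then $D_sF$ and $D'_sF$ lie in $\mathsf D_{\le r}$. If $|\mu|=r$ and $\langle\mu,\alpha_s^\vee\rangle\ge0$, then
\[
(D_sF)_\mu\cong(D_sF)_{s\mu}\cong F_\mu,\qquad (D'_sF)_\mu\cong(D'_sF)_{s\mu}\cong F_{s\mu}.
\]
\end{lemma}

\begin{proof}
The assertions on $D'_s$ follow from those on $D_s$, applied to $F^\vee$ and $-s\mu$. The fibre of $D_sF$ is a complex of $P_{\{s\}}$-modules, so $(D_sF)_\mu\cong(D_sF)_{s\mu}$. It remains to show that $D_sF\in\mathsf D_{\le r}$ and that the counit induces an isomorphism $(D_sF)_\mu\to F_\mu$. For this we may assume $F=\Ll_\nu$ with $|\nu|\le r$, and use the cohomology of line bundles on $\mathbb P^1$.

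If $\langle\nu,\alpha_s^\vee\rangle\ge0$, the weights of $D_s\Ll_\nu$ are $\nu,\nu-\alpha_s,\dots,s\nu$, and the counit is an isomorphism in weight $\nu$. If $\langle\nu,\alpha_s^\vee\rangle<0$, then $\mu\neq\nu$, and all weights of $D_s\Ll_\nu$ lie strictly between $\nu$ and $s\nu$. Points strictly between $\nu$ and $s\nu$ have norm less than $r$. So in either case both $(D_s\Ll_\nu)_\mu$ and $(\Ll_\nu)_\mu$ vanish when $\mu\ne\nu$.
\end{proof}

Write a weight as $\lambda=x^{-1}\sigma$ with $x\in W$ and $\sigma\in\Lambda^-$, and put
\[
\Delta(\lambda)=D'_x\Ll_\sigma\in\Db_G(X).
\]
This depends only on $\lambda$. Indeed, $\sigma$ is unique, and its stabilizer is a subgroup $W_I$. If $x_0$ is the shortest element of $W_Ix$, then $x=vx_0$ with $v\in W_I$ and $\ell(x)=\ell(v)+\ell(x_0)$. Hence $D'_x=D'_{x_0}D'_v$. Finally $D'_v\Ll_\sigma\cong\Ll_\sigma$, because $\Ll_\sigma$ is a pull-back along $\pi_s$ for each $s\in I$.

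Put $d(\lambda)=\ell(x_0)$. This is the least number of simple reflections needed to make $\lambda$ antidominant, so a simple reflection changes it by at most one.

\begin{lemma}\label{lem:delta}
Let $\lambda\in\Lambda$.
\begin{itemize}
\item[(a)] We have $\Delta(\lambda)\in\mathsf D_{\le|\lambda|}$ and $\Delta(\lambda)_\lambda=\kk$. Every other weight $\nu$ of $\Delta(\lambda)$ with $|\nu|=|\lambda|$ satisfies $d(\nu)<d(\lambda)$.
\item[(b)] If $F\in\mathsf D_{\le|\lambda|}$, then $\Hom^\bullet_G(\Delta(\lambda),F)\cong F_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $d(\lambda)$. If $d(\lambda)=0$, then $\Delta(\lambda)=\Ll_\lambda$, so (a) is clear and (b) is Lemma \ref{lem:lowest}. Otherwise choose $s$ with $\ell(x_0s)<\ell(x_0)$. Then $d(s\lambda)=d(\lambda)-1$ and $\Delta(\lambda)=D'_s\Delta(s\lambda)$. Also $\langle\lambda,\alpha_s^\vee\rangle=\langle\sigma,x_0\alpha_s^\vee\rangle\ge0$, as $x_0\alpha_s$ is negative.

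By induction and Lemma \ref{lem:fold}, we have $\Delta(\lambda)\in\mathsf D_{\le|\lambda|}$ and $\Delta(\lambda)_\lambda\cong\Delta(s\lambda)_{s\lambda}=\kk$. If $\nu$ is a weight of $\Delta(\lambda)$ of norm $|\lambda|$, the same lemma shows that one of $\nu,s\nu$ is a weight $\nu'$ of $\Delta(s\lambda)$. If $\nu'=s\lambda$, then $\nu\in\{\lambda,s\lambda\}$. If not, then $d(\nu)\le d(\nu')+1\le d(s\lambda)$. This proves (a). For (b), adjunction, induction and Lemma \ref{lem:fold} give
\[
\Hom_G^\bullet(\Delta(\lambda),F)\cong\Hom_G^\bullet(\Delta(s\lambda),D_sF)\cong(D_sF)_{s\lambda}\cong F_\lambda.\qedhere
\]
\end{proof}

Choose a total order $<$ on $\Lambda$ by comparing first $|\lambda|$, then $d(\lambda)$, and breaking ties arbitrarily. Each weight has finitely many predecessors. By Lemma \ref{lem:delta}, the $\Delta(\lambda)$ form an exceptional family in $\Db_G(X)$:
\begin{equation}\label{eq:deltaexc}
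\Hom^\bullet_G(\Delta(\lambda),\Delta(\mu))\cong\Delta(\mu)_\lambda=
\begin{cases}\kk&\text{if }\lambda=\mu,\\0&\text{if }\lambda>\mu.\end{cases}
\end{equation}

\section{Exceptional collections on flag varieties}\label{sec:flags}

Fix a total order $\prec$ on $W$ such that
\begin{equation}\label{eq:order}
x\prec sx\quad\text{whenever }s\in S\text{ and }\ell(sx)>\ell(x).
\end{equation}
For example, one may list the elements of $W$ by increasing length.

\begin{theorem}\label{th:main}
For every semisimple group $G$, and in particular for every group of classical type, $\Db(G/B)$ is generated by an exceptional collection $(E_x)_{x\in W}$, ordered by $\prec$.
\end{theorem}

The objects are provided by the following lemma.

\begin{lemma}\label{lem:objects}
For each $x\in W$ there is a distinguished triangle
\[
M_x\to D'_x\Ll_{\sigma_x}\to E_x\to M_x[1]
\]
in $\Db_G(X)$ such that:
\begin{itemize}
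\item[(i)] $M_x$ lies in the triangulated subcategory generated by the objects $D'_z\Ll_\sigma$ with $z\succ x$ and $\sigma\in\Lambda^-$;
\item[(ii)] $D_zE_x=0$ for all $z\succ x$;
\item[(iii)] $D_xE_x\cong\Ll_{\sigma_x}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
e=x^{-1}\sigma_x,\qquad \Lambda_x=\bigcup_{z\succ x}z^{-1}\Lambda^-,
\]
so that $D'_x\Ll_{\sigma_x}=\Delta(e)$. We first check that $e\notin\Lambda_x$. The stabilizer of $\sigma_x$ is $W_I$, where $I=\{s:\ell(sx)<\ell(x)\}$, so $ze\in\Lambda^-$ only if $z\in W_Ix$. Exactly one element of this coset is shortened on the left by every $s\in I$, namely $x$. By \eqref{eq:order}, it is the greatest element of the coset, as required.

Define $E_x$ to be the mutation \eqref{eq:mutation} of $\Delta(e)$, in $\Db_G(X)$, through the finite exceptional collection
\[
\bigl(\Delta(\lambda):\ \lambda\in\Lambda_x,\ \lambda<e\bigr).
\]
Then (i) holds, and $E_x\in\mathsf D_{\le|\sigma_x|}$. By \eqref{eq:deltaexc}, we have $\Hom_G^\bullet(\Delta(\lambda),M_x)=0$ for $\lambda\ge e$. So for such $\lambda$ the mutation does not change $\Hom^\bullet_G(\Delta(\lambda),\Delta(e))$, which is $\kk$ for $\lambda=e$ and zero for $\lambda>e$. As $e\notin\Lambda_x$, we obtain
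\begin{equation}\label{eq:orth}
\Hom_G^\bullet(\Delta(e),E_x)=\kk,\qquad
\Hom_G^\bullet(\Delta(\lambda),E_x)=0\quad\text{for all }\lambda\in\Lambda_x .
\end{equation}

To prove (ii), suppose that $D_zE_x\neq0$ for some $z\succ x$. Choose a weight $\mu$ of $D_zE_x$ of maximal norm, and write $\mu=y^{-1}\sigma$ with $\sigma\in\Lambda^-$. By \eqref{eq:hecke} and \eqref{eq:order}, we have $D_yD_z\cong D_u$ for some $u\succeq z$. Lemma \ref{lem:delta}(b) and adjunction give
\[
0\ne\Hom_G^\bullet(\Delta(\mu),D_zE_x)\cong\Hom^\bullet_G(\Ll_\sigma,D_uE_x)\cong\Hom_G^\bullet(\Delta(u^{-1}\sigma),E_x).
\]
This contradicts \eqref{eq:orth}, since $u^{-1}\sigma\in\Lambda_x$.

By (ii) and Lemma \ref{lem:key}, we have $D_xE_x\cong R\otimes\Ll_{\sigma_x}$ for a graded $G$-module $R$. This object lies in $\mathsf D_{\le|\sigma_x|}$ by Lemma \ref{lem:fold}. The set of weights of $R$ is $W$-invariant, so if it contained a nonzero weight, it would contain a nonzero antidominant weight $\nu$. But then $(\sigma_x,\nu)\ge0$ and $|\sigma_x+\nu|>|\sigma_x|$, which is impossible. Hence all weights of $R$ are zero. Lemma \ref{lem:lowest} and \eqref{eq:orth} now give
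\[
R\cong(D_xE_x)_{\sigma_x}\cong\Hom^\bullet_G(\Ll_{\sigma_x},D_xE_x)\cong\Hom_G^\bullet(\Delta(e),E_x)=\kk,
\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We forget the equivariant structures. Suppose that $F\in\Db(X)$ satisfies $D_zF=0$ for all $z\succ x$. Then $\Hom^\bullet(M_x,F)=0$ by (i) and adjunction, so
\begin{equation}\label{eq:represent}
\Hom^\bullet(E_x,F)\cong\Hom^\bullet(\Ll_{\sigma_x},D_xF).
\end{equation}
By (ii), this applies to $F=E_y$ for $y\preceq x$. If $y\prec x$, the right side vanishes by (ii). If $y=x$, it equals $H^\bullet(X,\Oo_X)=\kk$ by (iii). Thus the collection is exceptional.

Now let $\Hom^\bullet(E_x,F)=0$ for all $x$. We show by descending induction on $x$ that $D_xF=0$. If $D_zF=0$ for all $z\succ x$, then Lemma \ref{lem:key} and \eqref{eq:represent} give
\[
D_xF\cong\Hom^\bullet(E_x,F)\otimes\Ll_{\sigma_x}=0 .
\]
For $x=1$ this says that $F=0$. Thus the collection is complete.
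\end{proof}

\begin{remark}
For $G=\mathbf{SL}_3$ and the order $1\prec s\prec t\prec st\prec ts\prec sts$, all the $M_x$ vanish. The collection is
\[
\Ll_{-\omega_s-\omega_t},\quad\Ll_{-\omega_t},\quad\Ll_{-\omega_s},\quad
\pi_t^*\Omega^1_{\mathbb P^2}(1),\quad\pi_s^*\Omega^1_{\mathbb P^2}(1),\quad\Oo_X .
\]
\end{remark}

\section{Other homogeneous spaces and families}\label{sec:more}

A suitable choice of $\prec$ gives the result of \cite{SvdK} for all $G/P$ over $\kk$. This includes the existence statements for the homogeneous spaces of $\mathbf{Sp}_6$ and $\mathbf{Sp}_8$ in \cite[Section 5]{Sam1}.

\begin{theorem}
For every $I\subset S$, the category $\Db(G/P_I)$ is generated by an exceptional collection.
\end{theorem}

\begin{proof}
Let $U$ be the set of elements $z=yw_I$ with $\ell(z)=\ell(y)+\ell(w_I)$. If $z\in U$ and $\ell(sz)>\ell(z)$, then $sz\in U$. So \eqref{eq:order} holds if we list first $W\setminus U$ and then $U$, each by increasing length.

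For $z=yw_I\in U$ we have $D'_z=D'_{w_I}D'_y$, and $D'_{w_I}F\cong\pi_I^*(\pi_{I*}(F^\vee))^\vee$ by Lemma \ref{lem:braid}. The functor $\pi_I^*$ is fully faithful, since $\pi_{I*}\Oo=\Oo$, so its image is triangulated. By Lemma \ref{lem:objects}(i), the objects $E_x$ with $x\in U$ are therefore the pull-backs of an exceptional collection on $G/P_I$.

Let $F$ be a pull-back along $\pi_I$ with $\Hom^\bullet(E_x,F)=0$ for all $x\in U$. The descending induction in the proof of Theorem \ref{th:main} runs down to $w_I$, the least element of $U$. It gives $F\cong D_{w_I}F=0$.
\end{proof}

We end with the theorem on flat families \cite[Theorem 3.1]{Sam1}, of which only the classical special case \eqref{eq:P1} was needed above. Its proof is a condensed form of the usual base change argument (see \cite{Sam1} and \cite[Lemmas 3.22 and 3.23]{BL}), and we claim no novelty for it.

\begin{theorem}
Let $f\colon Y\to Z$ be a flat proper morphism of smooth schemes. Suppose that $E_1,\dots,E_n\in\Db(Y)$ restrict to a complete exceptional collection on the fibre $Y_p$ over every closed point $p$. Then the functors $\Phi_i(A)=f^*A\otimes E_i$ are fully faithful, and their images are admissible and form a semiorthogonal decomposition of $\Db(Y)$.
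\end{theorem}

\begin{proof}
The functor $\Phi_i$ has the left adjoint $F\mapsto(f_*(E_i\otimes F^\vee))^\vee$ and the right adjoint $\Psi_iF=f_*(E_i^\vee\otimes F)$. As $f$ is flat, the derived fibre of $\Psi_iF$ at $p$ is $\Hom^\bullet(E_i|_{Y_p},F|_{Y_p})$. By Nakayama's lemma, a complex whose derived fibres at closed points all vanish is zero. Hence $\Psi_jE_i=0$ for $j>i$, and the unit $\Oo_Z\to\Psi_iE_i$ is an isomorphism. Since $\Psi_j\Phi_i(A)\cong A\otimes\Psi_jE_i$, the $\Phi_i$ are fully faithful with semiorthogonal images. Finally, if $\Psi_iF=0$ for all $i$, then completeness on the fibres gives $F|_{Y_p}=0$ for all $p$, so $F=0$.
\end{proof}

\end{document}
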